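\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MThm}{Main Theorem}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\vvol}{\widehat{\mathrm{vol}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
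\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Moduli of Calabi--Yau cones and the CM degree]
{Compact moduli of Calabi--Yau cones by minimizing the CM degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's theorem that K-polystable Fano cones of
fixed dimension and volume density have a proper moduli space. The
K-semistable limit of a family is found in one step, as a filling of least
CM degree in a bounded class. This rests on an elementary theorem about
real characters of general linear groups. We use no (higher)
$\Theta$-stratification, no stable degeneration in families and no relative
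stability threshold. The same minimization gives $\Theta$-reductivity and
S-completeness by a single argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi--Yau cones are the metric cones over Sasaki--Einstein spaces, and
they occur as tangent cones of limits of K\"ahler--Einstein manifolds
\cite{DS}. Algebraically they are the K-polystable Fano cones
\cite{CS,CS2,Li21}. Gromov's precompactness theorem suggests that their
moduli are compact once the dimension and the volume are fixed.

For Fano varieties, the analogous statement was proved algebraically in
\cite{BHLLX,LXZ} by means of a $\Theta$-stratification. Odaka \cite{Od}
proved it for cones. His stratification is by the local volume. As the
destabilizing directions are irrational, he needs a higher rank theory of
$\Theta$-strata \cite{Od2}, and Chen's theorem \cite{Chen} that volume
minimizers vary flatly along each stratum. Later Blum, Liu, Xu and Zhuang
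\cite{BLXZ} gave a birational proof for Fano varieties through a relative
stability threshold, and announced an extension to cones (see also
\cite{Aps}). All these proofs improve the special fiber repeatedly, and
much of the work goes into showing that each step is a strict improvement.

This paper reproves Odaka's theorem without any such step. The ground field
$k$ is algebraically closed of characteristic $0$.

\begin{MThm}[{\cite{Od}}; see Theorem \ref{thm:main}]
Fix $n\in\Z_{>0}$ and $V\in\R_{>0}$. The $n$-dimensional K-semistable Fano
cones of volume density $V$ form an algebraic stack of finite type over
$k$. It has a proper good moduli space, whose $k$-points are the
isomorphism classes of the K-polystable ones.

For $k=\mathbb{C}$ this is a compact Moishezon space parametrizing the
compact Sasaki--Einstein spaces of real dimension $2n-1$ and volume density
$V$.
\end{MThm}

The idea is as follows. Take a K-semistable cone over a punctured curve,
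and consider its fillings whose special fiber has local volume at least
$\varepsilon$. They lie in a stack $[U/G]$ of finite type, on which the CM
degree is the order of a real character of $G$. A statement about divisors
on one normal scheme shows that this order attains its minimum, and that
the special fiber of a minimizer cannot be destabilized inside $[U/G]$
(Theorem \ref{thm:red}). But a K-unstable cone is destabilized by its
stable degeneration, which has the same local volume and so stays inside
$[U/G]$. Hence the minimizer is K-semistable.

Several ideas come from earlier work. That stable fillings minimize the CM
degree is the principle behind \cite{WX,LX14,BX} and Odaka's CM
minimization conjecture; see \cite{Frey} for recent work on it. In
geometric invariant theory, semistable reduction \cite{Ses} is related to
minimizing valuations of invariants in \cite{Kol97,SW,GO}. The proof of
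Stern and Wewers \cite{SW} for hypersurfaces is the closest precedent of
Theorem \ref{thm:red} that we know. Testing stability on arcs goes back to
\cite{Don}. The filtration in \S\ref{sec:ext}, and the use of \cite{BCHM}
to show that it is finitely generated, follow \cite{LWX,BX,ABHLX}.

The substantial theorems that we quote are stated in \S\ref{sec:known}. The
deepest, stable degeneration and boundedness, are inputs of \cite{Od} as
well. We compare the proofs in \S\ref{sec:disc}.

\section{Preparation}

All DVRs are essentially of finite type over $k$. For a DVR $O$ we write
$K$, $\kappa$, $t$ and $\ord$ for its fraction field, residue field,
uniformizer and valuation. An \emph{extension} of DVRs is an injective
local homomorphism, not necessarily finite. Local volumes and K-stability
over a field refer to its algebraic closure. We follow \cite{KM} on
singularities of pairs, and $A$ denotes log discrepancies.

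\subsection{Affine cones}\label{sec:cones}

\begin{defn}
An $n$-dimensional \emph{Fano cone} is a klt affine variety $X=\Spec R$ of
dimension $n$ with an effective action of a torus $T$, having only constant
invariants, and a \emph{Reeb vector} $\xi$. The latter is a real
cocharacter with $\langle m,\xi\rangle>0$ for all nonzero weights $m$ of
$R$. It defines the valuation
$\wt_\xi(\sum f_m)=\min\{\langle m,\xi\rangle\mid f_m\ne0\}$, centered at
the vertex.
\end{defn}

As in \cite{Od}, we take $T$ to be the torus generated by $\xi$, and we
scale $\xi$ so that $A_X(\wt_\xi)=n$. Then $\xi$ embeds the character
lattice in $\R$, and the cone is just a graded algebra
$R=\bigoplus_{d\in\R_{\ge0}}R_d$. We put $\fm=\bigoplus_{d>0}R_d$ and call
$\chi(d)=\dim R_d$ the \emph{Hilbert function}.

We use the following standard facts (cf.\ \cite{CS}, \cite[\S2]{LX18},
\cite[\S4]{BHJ}). Here $T'\supset T$ is any torus acting on $X$, and
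$\zeta,\eta$ are real cocharacters of $T'$.

\begin{enumerate}
\item[(a)] If $rK_X$ is Cartier, then $\omega_X^{[r]}$ has a homogeneous
generator $\Omega$, of weight $m_\Omega$ say. The linear function
$A(\zeta)=\langle m_\Omega,\zeta\rangle/r$ equals $A_X(\wt_\zeta)$ on Reeb
vectors. If $w$ is a $T$-invariant divisorial valuation centered on $X$,
then
\[
\xi+w\colon\ \textstyle\sum f_d\longmapsto\min_d\,(d+w(f_d))
\]
is a valuation of log discrepancy $n+A_X(w)$. (Both formulas are seen by
writing $X$ birationally as a product with the torus.)

\item[(b)] For Reeb vectors $\zeta$, the function
$z^n\sum_m e^{-z\langle m,\zeta\rangle}\dim R_m$ of $(\zeta,z)$ extends
analytically to $z=0$, where it equals $\vol(\zeta):=\vol(\wt_\zeta)$. In
particular $\vol(\zeta)$ is convex. We put
$\vvol(\zeta)=A(\zeta)^n\vol(\zeta)$.

\item[(c)] For $w$ as in (a) there is a constant $C$ with $w(f)\le Cd$ for
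all $d$ and all nonzero $f\in R_d$.

\item[(d)] Let $\tilde w$ be a $\Gm$-invariant divisorial valuation
centered on $X\times\A^1_s$, with $\tilde w(s)=1$ and with nontrivial
restriction $w$ to $X$. Then $w$ is divisorial, it determines $\tilde w$,
and $A_{X\times\A^1,\dv(s)}(\tilde w)=A_X(w)$.
\end{enumerate}

For a sequence $\ell=(\ell_d)$ with $|\ell_d|\le Cd\,\chi(d)$, we define
\[
S(\ell)=\limsup_{z\to0^+}\frac{z^{n+1}}{\vol(\xi)}\sum_d\ell_d\,e^{-zd}.
\]
If $\ell_d$ is the total weight of $\eta$ on $R_d$, then differentiating
(b) gives
\begin{equation}\label{eq:fut}
\partial_\eta\log\vvol(\xi)=A(\eta)-S(\ell).
\end{equation}

\begin{defn}
A \emph{family of Fano cones} over a scheme $B$ is $\X=\Spec_B\cR$, where
$\cR=\bigoplus\cR_d$ is a finitely presented graded algebra such that
\begin{itemize}
\item each $\cR_d$ is locally free and the geometric fibers are Fano cones;
\item each $\omega^{[j]}_{\X/B}$ is flat and commutes with base change
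(Koll\'ar's condition).
\end{itemize}
A \emph{filling} of a Fano cone $X_K$ is a family over $O$ whose generic
fiber is identified with $X_K$.
\end{defn}

A closed $T$-invariant subset of $\X$ that meets a fiber contains the
vertex of that fiber. So its image in $B$ is closed.

\begin{lem}\label{lem:family}
Let $B$ be regular, integral and essentially of finite type over $k$. Let
$\cR$ be a flat graded algebra of finite type with $\cR_0=\mathcal{O}_B$.
If the generic fiber is a Fano cone and all fibers are klt, then
$\X=\Spec_B\cR$ is a family of Fano cones, and $\X$ is klt.
\end{lem}

\begin{proof}
We may assume that $B$ is local. The fibers are normal and connected, so
$\X$ is normal and its vertical divisors are pulled back from $B$. Hence a
multiple of the generator $\Omega$ on the generic fiber generates
$\omega^{[r]}_{\X/B}$. In particular $A(\xi)=n$ on all fibers. By inversion
of adjunction $\X$ is klt. So the sheaves $\omega^{[j]}_{\X/B}$ are
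Cohen--Macaulay \cite[5.25]{KM}, and are therefore flat with reflexive
fibers.
\end{proof}

\subsection{K-stability of affine cones}

The \emph{local volume} of $X$ is $\vvol(X)=\inf_vA_X(v)^n\vol(v)$, where
$v$ runs over the valuations centered at the vertex. It is positive
\cite{Li18}.

A \emph{special test configuration} of $X$ is a $\Gm$-equivariant family of
Fano cones $\W\to\A^1_s$ with fiber $X$ over $1$. Its ring is a Rees
algebra $\bigoplus_{p\in\Z}\fb_ps^{-p}\subset R[s^{\pm1}]$. On the central
fiber $W=\Spec\bigoplus\fb_p/\fb_{p+1}$, the grading by $p$ gives a
cocharacter $\eta$. We set $\DF(\W)=\partial_\eta\log\vvol_W(\xi)$.

\begin{defn}
A Fano cone $X$ is \emph{K-semistable} if $\vvol(X)=\vvol(\xi)$. This
number is then called its \emph{volume density}. It is \emph{K-polystable}
if, moreover, every special test configuration with $\DF=0$ is a product.
\end{defn}

These notions agree with the ones defined by all normal test
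configurations; see \cite[Theorem 2.34]{LX18} and \cite{LW,Wang}. The
volume density of differential geometry differs from ours by the factor
$n^n$.

\subsection{Known results}\label{sec:known}

For a graded sequence of ideals we put
$\lct(\fc_\bullet)=\sup_j j\lct(\fc_j)$.

\begin{Thm}\label{thm:vol}
The following hold for $n$-dimensional Fano cones over algebraically closed
fields of characteristic $0$.
\begin{enumerate}
\item\label{it:liu} \textup{(\cite[Theorem 27]{Liu})} Every graded sequence
of $\fm$-primary ideals satisfies
$\vvol(X)\le\lct(\fc_\bullet)^n\mult(\fc_\bullet)$, where
$\mult(\fc_\bullet)=\lim_j n!\dim(R/\fc_j)/j^n$.

\item\label{it:open} \textup{(\cite{BL}, \cite[Theorem 1.3]{Xu})} The local
volume is invariant under field extension. In a family over a base of
finite type it is constructible and lower semicontinuous.

\item\label{it:sd} \textup{(Stable degeneration; see
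\cite[Theorem 1.2]{XZ1} and the works cited there.)} The infimum $\vvol(X)$
is attained by a valuation $v$, unique up to scaling. The ring $\gr_vR$ is
finitely generated, $W=\Spec\gr_vR$ is klt, and the Reeb vector $\xi_v$
given by the grading satisfies $\vvol_W(\xi_v)=\vvol(W)=\vvol(X)$.

\item\label{it:bdd} \textup{(Boundedness \cite[Theorem 1.4]{XZ2})} Fix
$\varepsilon,V>0$. There are finitely many $\Q$-Gorenstein families of klt
cones over bases of finite type, each with a fiberwise good action of a
torus $T_i$, with the following property. Every Fano cone with
$\vvol(X)\ge\varepsilon$ and $\vvol(\xi)\le V$ is a fiber of one of them,
and $\xi$ is a real cocharacter of the corresponding $T_i$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:mmp}
The following hold for varieties and for their localizations.
\begin{enumerate}
\item\label{it:ioa} \textup{(\cite[4.9]{Kol13}, \cite[5.51]{KM})} Let
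$(Z,W+\Delta)$ be a pair with $W$ a prime divisor not in $\Delta$. It is lc
(resp.\ plt) near $W$ if and only if the normalization of $W$, with the
different as boundary, is lc (resp.\ klt). In the plt case $W$ is normal.

\item\label{it:fg} \textup{(\cite[Theorem 1.2]{BCHM})} Let $(Y,\Delta)$ be
a klt pair, projective and birational over an affine variety, and let
$D\sim_\Q K_Y+\Delta$. Then $\bigoplus_{j\ge0}H^0(Y,\lfloor jD\rfloor)$ is
finitely generated.

\item\label{it:extract} \textup{(\cite[Corollary 1.4.3]{BCHM} together with
\eqref{it:fg})} If $(Z,\Delta)$ is an affine klt pair and
$A_{Z,\Delta}(E)<1$, then
$\bigoplus_{p\ge0}\{f\in\mathcal{O}(Z)\mid\ord_Ef\ge p\}$ is finitely
generated.
\end{enumerate}
\end{Thm}

For a DVR $O$ and $\iota\in\{0,1\}$, consider the regular surface
\[
\Sigma_\iota=\Spec O[s,x]/(s^\iota x-t),\qquad 0=\{s=x=0\},
\]
where $\Gm$ acts on $s$ and $x$ with weights $-1$ and $\iota$. The stacks
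$[\Sigma_0/\Gm]$ and $[\Sigma_1/\Gm]$ are usually written $\Theta_O$ and
$\overline{\mathrm{ST}}_O$.

\begin{Thm}[{\cite[Theorem A, Remark 5.5, Lemma 3.24]{AHLH}}]
\label{thm:ahlh}
Let $\M$ be an algebraic stack of finite type over $k$ with affine
diagonal. Suppose that for all $O$, every morphism
$[(\Sigma_\iota\setminus0)/\Gm]\to\M$ extends over $0$, both for $\iota=0$
\textup{($\Theta$-reductivity)} and for $\iota=1$
\textup{(S-completeness)}. Then $\M$ has a separated good moduli space of
finite type, whose $k$-points correspond to the closed $k$-points of $\M$.
Every $k$-point of $\M$ specializes to a closed one along a morphism
$[\A^1/\Gm]\to\M$.
\end{Thm}

\subsection{Filtrations}

A \emph{filtration} of a Fano cone will mean a decreasing graded sequence
of homogeneous ideals $\fb_p$ with $\fb_0=R$, $\fb_1=\fm$, and
$(\fb_p)_d=0$ for $p>Cd$, where $C$ is a constant. We write
$S(\fb_\bullet)$ for $S(\ell)$ with $\ell_d=\sum_{p\ge1}\dim(\fb_p)_d$.

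Part (1) of the next lemma is a cone version of Fujita's inequality
\cite{Fuj}, proved by differentiating the volume as in \cite{Li17}. For the
count in part (2), compare \cite[\S3]{BJ}.

\begin{lem}\label{lem:filt}
Let $\fb_\bullet$ be a filtration of a K-semistable Fano cone $X$ over an
algebraically closed field.
\begin{enumerate}
\item We have $\lct(\fb_\bullet)\ge S(\fb_\bullet)$.
\item If $w$ is a $T$-invariant divisorial valuation with $w(\fb_p)\ge p$
for all $p\ge0$, then $A_X(w)\ge S(\fb_\bullet)$. Equality holds for at
most one such $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=\lct(\fb_\bullet)$ and fix $\tau>0$. Let $\fc_j$ be the sum of
the spaces $(\fb_p)_d$ with $d+\tau p\ge j$. These ideals are $\fm$-primary
and form a graded sequence. Only the terms with
$p\le p_0:=\lceil j/\tau\rceil$ are needed in the sum.

Let $q=p_0!$, and let $w$ be a $T$-invariant divisorial valuation computing
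$\lct(\fb_q)$, scaled so that $w(\fb_q)=q$. Then $A_X(w)\le c$. For
$1\le p\le p_0$ we have $\fb_p^{q/p}\subset\fb_q$, so $w(\fb_p)\ge p$. Thus
$(\xi+\tau w)(\fc_j)\ge j$, and (a) gives $j\lct(\fc_j)\le n+\tau c$.

Choose a homogeneous basis of $R$ compatible with $\fb_\bullet$, with
degrees $d_i$ and orders $p_i\le Cd_i$. Since $e^{-y}\le1-y+y^2$ for
$y\ge0$,
\[
\mult(\fc_\bullet)=\lim_{z\to0^+}z^n\sum_ie^{-z(d_i+\tau p_i)}
\le\vol(\xi)\bigl(1-\tau S(\fb_\bullet)+O(\tau^2)\bigr).
\]
As $\vvol(X)=n^n\vol(\xi)$, Theorem \ref{thm:vol}\eqref{it:liu} yields
\[
1\le(1+\tau c/n)^n\bigl(1-\tau S(\fb_\bullet)+O(\tau^2)\bigr).
\]
Letting $\tau\to0$ gives $c\ge S(\fb_\bullet)$.

(2) The ideals $\fa_p=\{w\ge p\}$ form a filtration by (c), and they
contain $\fb_p$. So
$A_X(w)\ge\lct(\fa_\bullet)\ge S(\fa_\bullet)\ge S(\fb_\bullet)$.

Suppose that equality holds for $w\ne w'$. After exchanging them if
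necessary, some $f\in R_b$ has $w(f)-w'(f)=2\delta>0$. Let $C$ be the
constant of (c) for $w'$. Take $j\ge1$, a degree $d\le j\delta/C$, and an
integer $p$ with $jw(f)-j\delta<p\le jw(f)$. Then $f^jR_d$ lies in $\fa_p$.
It meets $\fb_p$ only in $0$, because $w'<p$ on its nonzero elements. Hence
\[
\sum_{p\ge1}\dim(\fa_p/\fb_p)_{jb+d}\ge\lfloor j\delta\rfloor\,\chi(d)
\qquad(d\le j\delta/C).
\]
The sum of the right-hand sides grows like $j^{n+1}$, and all the degrees
involved are $O(j)$. Taking $j=\lceil1/z\rceil$ in the definition of $S$,
we get $S(\fa_\bullet)>S(\fb_\bullet)$, a contradiction.
\end{proof}

\subsection{Semistable reduction for a real character}

Let $G$ be a product of general linear groups acting on a separated
$k$-scheme $U$ of finite type, and let $\theta\in\Hom(G,\Gm)\otimes\R$. For
$g\in G(K)$, the real number $\ord\theta(g)$ is defined by linearity in
$\theta$.

\begin{defn}
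Let $F$ be a finitely generated field over $k$. A point $u\in U(F)$ is
\emph{$\theta$-semistable} if $\ord\theta(\gamma)\ge0$ for every DVR
$O_1\supset F$ and every $\gamma\in G(\Frac O_1)$ with
$\gamma u\in U(O_1)$.

A \emph{model} of a point $u\in U(O)$ is an extension $O\subset O'$
together with $g\in G(K')$ such that $gu\in U(O')$. Its \emph{degree} is
$\ord\theta(g)/\ord t$, with orders taken in $O'$.
\end{defn}

\begin{Thm}\label{thm:red}
Suppose that the generic point of $u\in U(O)$ is $\theta$-semistable. Then
$u$ has a model of least degree. For every such model, the special point of
$gu$ is $\theta$-semistable.
\end{Thm}

\begin{proof}
Embed each factor $\mathrm{GL}_N$ of $G$ in
$\mathbb{P}(\mathrm{Mat}_N\oplus k)$. This gives a compactification
$\overline G$ to which left multiplication extends. Let $\Y$ be the
normalization of the closure of the graph
\[
G_K\hookrightarrow\overline G\times U\times\Spec O,\qquad g\mapsto(g,gu).
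\]
Then $G$ acts on $\Y$, the graph $G_K$ is open in $\Y$, and
$\Y\to U\times\Spec O$ is proper and equivariant.

Let $E_1,\dots,E_q$ be the prime divisors of $\Y$ outside $G_K$. The
generic point $g$ of $G_K$ satisfies $gu\in U(\mathcal{O}_{\Y,E_i})$. If
$\ord_{E_i}t=0$, this DVR contains $K$, so $\ord_{E_i}\theta\ge0$ by
hypothesis. If $\ord_{E_i}t>0$, we obtain a model of degree
$\ord_{E_i}\theta/\ord_{E_i}t$. The second case occurs, because $1\in G(K)$
extends to an $O$-point of $\Y$. Let $\mu$ be the least of these finitely
many degrees.

Then $(\theta,\mu)$ lies in the rational polyhedral cone of pairs
$(\psi,m)$ with $\ord_{E_i}\psi\ge m\ord_{E_i}t$ for all $i$. So
\[
(\theta,\mu)=\sum_jc_j(\psi_j,m_j),\qquad c_j>0,
\]
for some lattice points $(\psi_j,m_j)$ of this cone. The units
$f_j=t^{-m_j}\psi_j$ on $G_K$ have no poles, so they are regular on the
normal scheme $\Y$. They satisfy $f_j(\gamma y)=\psi_j(\gamma)f_j(y)$.

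Let $(O',g)$ be any model. By properness, $g$ extends to $y\in\Y(O')$.
Therefore
\[
\ord\theta(g)-\mu\ord t=\sum_jc_j\ord f_j(y)\ge0,
\]
and $\mu$ is the least degree of a model.

If equality holds, then no $f_j$ vanishes at the special point
$y_0\in\Y(\kappa')$. Let $u_0\in U(\kappa')$ be its image. Take a DVR
$O_1\supset\kappa'$ and $\gamma$ with $\gamma u_0\in U(O_1)$. By properness
again, $\gamma y_0\in\Y(O_1)$. So $\psi_j(\gamma)f_j(y_0)\in O_1$, where
$f_j(y_0)$ is a unit. Thus $\ord\psi_j(\gamma)\ge0$ for all $j$, and
$\ord\theta(\gamma)\ge0$.
\end{proof}

\section{Moduli of Calabi--Yau cones}

Fix $n$ and $V$. All cones in this section have dimension $n$ and
$\vvol(\xi)=n^n\vol(\xi)=V$; this is a condition on the Hilbert function.
For $0<\varepsilon\le V$, let $\M_\chi(\varepsilon)$ be the stack of
families of Fano cones with Hilbert function $\chi$ whose fibers have local
volume at least $\varepsilon$. The K-semistable cones of volume density $V$
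form the stack
\[
\M^{\rm ss}_V=\coprod_\chi\M_\chi(V).
\]

\subsection{Boundedness}

\begin{lem}\label{lem:bdd}
There are $d_0$ and $r$, depending only on $n,V,\varepsilon$, such that
every cone with $\vvol(X)\ge\varepsilon$ is generated in degrees at most
$d_0$ and has $rK_X$ Cartier. The K-semistable cones have only finitely
many Hilbert functions.
\end{lem}

\begin{proof}
Every cone is defined over a finitely generated extension of $k$, so we may
work over one large algebraically closed field. Stratify the bases in
Theorem \ref{thm:vol}\eqref{it:bdd}. On each stratum we may assume that the
$T_i$-Hilbert function is constant, that the weights of a set of generators
are constant, and that $\omega^{[r]}$ has a generator of constant weight.
The set of Reeb vectors and the functions $A(\zeta)$ and $\vol(\zeta)$ are
then the same for all fibers.

For each weight $m$ of a generator, fix a nonzero function $f$ of weight
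$m$ on one fiber. Every Reeb vector with $A(\xi)=n$ satisfies
$\langle m,\xi\rangle=\wt_\xi(f)\le n/\lct(f)$. This gives $d_0$.

Suppose that two fibers over one stratum are K-semistable, with Reeb
vectors $\xi$ and $\xi'$. Then $\wt_\xi$ and $\wt_{\xi'}$ both have
normalized volume $V$ on the first fiber, so both are minimizers there.
They coincide by Theorem \ref{thm:vol}\eqref{it:sd}. So each stratum
contributes at most one $\chi$.
\end{proof}

\subsection{Local closedness}

Fix $\chi$, $\varepsilon$ and a number $d_1\ge d_0$. A \emph{frame} of a
family in $\M_\chi(\varepsilon)$ consists of a homogeneous generator of
$\omega^{[r]}$ and bases of $\cR_d$ for $0<d\le d_1$. The frames form a
torsor under
\[
G=\Gm\times\prod_{0<d\le d_1}\mathrm{GL}_{\chi(d)}.
\]

\begin{prop}\label{prop:U}
The framed families are represented by a separated scheme $U$ of finite
type. Hence $\M_\chi(\varepsilon)=[U/G]$ is of finite type with affine
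diagonal.
\end{prop}

\begin{proof}
This is the usual construction. Take a polynomial ring with $\chi(d)$
variables in each degree $0<d\le d_1$. Its graded quotients with Hilbert
function $\chi$ are represented by a projective scheme \cite{HS}. Pass to
the open subset where the variables map to bases and the fibers are normal
and Cohen--Macaulay.

By \cite[Theorem 21]{Kol08}, the condition that
$\omega^{[1]},\dots,\omega^{[r]}$ be flat and commute with base change is
represented by a finite disjoint union of locally closed subschemes. That
theorem concerns projective morphisms. We apply it to the sheaves defined
by $\omega^{\otimes j}[y]$ on $\Proj\cR[y]$, graded by a primitive integral
Reeb vector and $\deg y=1$. This gives the same condition, as the cone is
the chart $y\ne0$, and taking invariants of $\omega^{[j]}[y]$ commutes with
base change.

On the resulting scheme, it is an open condition that $\omega^{[r]}$ be
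invertible, that the fibers be klt, and that $A(\xi)=n$. So is
$\vvol(X)\ge\varepsilon$, by Theorem \ref{thm:vol}\eqref{it:open}. Over
this open subset, $U$ is the $\Gm$-torsor of homogeneous generators of
$\omega^{[r]}$.
\end{proof}

\subsection{CM minimization}

Let $\X=\Spec\cR$ and $\X'=\Spec\cR'$ be fillings of the same cone $X_K$.
Let $\Omega$ be a homogeneous generator of $\omega^{[r]}_{\X/O}$. Define
$a$ and $\ell_d$ by requiring that $t^{-ra}\Omega$ generate
$\omega^{[r]}_{\X'/O}$ and that $\det\cR'_d=t^{-\ell_d}\det\cR_d$. Finite
generation gives $|\ell_d|\le Cd\,\chi(d)$. The \emph{relative CM degree}
is
\[
\CM(\X',\X)=a-S(\ell).
\]
A special test configuration $\W$ of $X$ becomes a filling after localizing
at $s=0$. By \eqref{eq:fut},
\begin{equation}\label{eq:df}
\DF(\W)=\CM(\W,X\times\A^1).
\end{equation}

\begin{lem}\label{lem:char}
For $d_1$ large, there is a real character $\theta$ of $G$ such that
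$\CM(\X_{gu},\X_u)=\ord\theta(g)$ whenever $g\in G(K)$ and $u,gu\in U(O)$.
Here $\X_u$ denotes the family given by $u$.
\end{lem}

\begin{proof}
Put $\mathcal{V}=\bigoplus_{0<d\le d_0}\cR_d$, and consider the Koszul
complex $\bigwedge^\bullet\mathcal{V}\otimes\cR$ of the universal family
over the Noetherian stack $\M_\chi(\varepsilon)$. Its homology is finitely
generated and is killed by $\cR_{>0}$. So the complex is exact in all
degrees above some $d_1\ge d_0$. In each such degree it is a bounded exact
complex of vector bundles, and it stays exact after base change.

Given two fillings in $\M_\chi(\varepsilon)$, put
$\Phi=\sum\chi(d)e^{-zd}$ and $L=\sum\ell_de^{-zd}$. Let $P$ and $Q$ be the
corresponding series of ranks and of relative lengths for
$\sum_i(-1)^i\bigwedge^i\mathcal{V}$. Thus
$P=\prod_{0<d\le d_0}(1-e^{-zd})^{\chi(d)}$. The coefficient of $e^{-zd}$
in $PL+Q\Phi$ is the alternating sum of the relative lengths of the two
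Koszul complexes in degree $d$. It vanishes for $d>d_1$ by exactness.

So $Q$ and $PL+Q\Phi$ are finite sums whose coefficients are fixed linear
forms in $(\ell_d)_{d\le d_1}$. Solving for $L$, we get
\[
L=\sum_{0<d\le d_1}\ell_d\,\phi_d(z),
\]
where the $\phi_d$ are meromorphic at $z=0$ and independent of the
fillings. Since $L=O(z^{-n-1})$, the number $\vol(\xi)S(\ell)$ is the
coefficient of $z^{-n-1}$ in $L$. Hence $\CM$ is a fixed real linear form
in $ra$ and the $\ell_d$ with $d\le d_1$. Up to sign, these integers are
the orders of the determinants of the components of $g$.
\end{proof}

From now on $d_1$ and $\theta$ are chosen in this way. Any finitely many
fillings of $X_K$ lie in a common $\M_\chi(\varepsilon)$, so the lemma
gives
\begin{equation}\label{eq:add}
\CM(\X'',\X)=\CM(\X'',\X')+\CM(\X',\X).
\end{equation}

\begin{lem}\label{lem:ineq}
If the special fiber $X=\Spec R$ of $\X$ is K-semistable, then
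$\CM(\X',\X)\ge0$ for every filling $\X'$.
\end{lem}

\begin{proof}
Let $\zeta$ be an integral Reeb vector of $T$. Replacing each $\cR'_d$ by
$t^{-\langle d,\zeta\rangle}\cR'_d$ changes $\CM$ by
$\partial_\zeta\log\vvol_X(\xi)$, by \eqref{eq:fut} and \eqref{eq:add}.
This derivative is zero because $\xi$ is a minimizer. So we may assume that
$\cR_{>0}\subset t\cR'$.

Let $v$ be the order of vanishing along the special fiber of $\X'$. By the
definition of $a$, we have $A_{\X,X}(v)=a$. Put
\[
\fa_p=\{f\in\cR\mid v(f)\ge p\}=\cR\cap t^p\cR',\qquad\fb_p=\fa_pR.
\]
Choose a basis $e_i$ of $\cR_d$ such that the $t^{-p_i}e_i$ form a basis of
$\cR'_d$. Then $(\fb_p)_d$ is spanned by the $e_i$ with $p_i\ge p$. So
$\fb_\bullet$ is a filtration and
$\sum_{p\ge1}\dim(\fb_p)_d=\sum p_i=\ell_d$. Thus
$\CM(\X',\X)=a-S(\fb_\bullet)$.

By inversion of adjunction, $(\X,X+\fa_p^{\lct(\fb_p)})$ is lc. Evaluating
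at $v$ gives $a\ge p\lct(\fb_p)$. Hence
$a\ge\lct(\fb_\bullet)\ge S(\fb_\bullet)$ by Lemma \ref{lem:filt}(1),
applied over $\overline\kappa$.
\end{proof}

\begin{lem}\label{lem:destab}
Let $X$ be a Fano cone over an algebraically closed field. If $X$ is not
K-semistable, it has a special test configuration with $\DF<0$ whose
central fiber $W$ satisfies $\vvol(W)=\vvol(X)$.
\end{lem}

\begin{proof}
Let $v$ and $W$ be as in Theorem \ref{thm:vol}\eqref{it:sd}. By uniqueness
$v$ is $T$-invariant. So $\gr_vR$ is bigraded, and $\xi$ and $\xi_v$ are
Reeb vectors of one torus acting on $W$.

Lift bihomogeneous generators of $\gr_vR$ to homogeneous elements of $R$.
Since each $R_d$ is finite-dimensional, the lifts generate $R$. For the
same reason, each of finitely many bihomogeneous equations defining $W$
becomes an equation of $X$ after adding monomials of the same degree and of
larger $\xi_v$-weight. These monomials also have larger $\eta$-weight for
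every rational $\eta$ near $\xi_v$. So the flat limit of $X$ under an
integral multiple of $\eta$ is contained in $W$. It has the same Hilbert
function as $W$, so it equals $W$. By Lemma \ref{lem:family}, this is a
special test configuration.

Scale $v$ so that $A_W(\xi_v)=n=A_W(\xi)$. As $X$ is not K-semistable,
$\vol_W(\xi_v)<\vol_W(\xi)$. Convexity of $\vol$ and scale invariance of
$\vvol$ give
\[
\partial_{\xi_v}\vvol_W(\xi)=\partial_{\xi_v-\xi}\vvol_W(\xi)<0.
\]
So $\DF<0$ when $\eta$ is close enough to $\xi_v$.
\end{proof}

\begin{prop}\label{prop:equiv}
A point $u\in U(F)$ is $\theta$-semistable if and only if its cone is
K-semistable.
\end{prop}

\begin{proof}
If the cone is K-semistable, apply Lemmas \ref{lem:char} and \ref{lem:ineq}
with $\X$ the constant family over $O_1$.

If it is not, take the test configuration of Lemma \ref{lem:destab}. It is
defined over a finite extension $F'$ of $F$, and it lies in
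$\M_\chi(\varepsilon)$. A frame over $O_1=F'[s]_{(s)}$ gives a point
$\gamma u\in U(O_1)$. By \eqref{eq:df}, $\ord\theta(\gamma)=\DF<0$.
\end{proof}

\begin{cor}\label{cor:eq}
Suppose that $\X$ has K-semistable special fiber. Then $\CM(\X',\X)=0$ if
and only if $\X'$ has K-semistable special fiber. In particular, a special
test configuration of a K-semistable cone has $\DF=0$ if and only if its
central fiber is K-semistable.
\end{cor}

\begin{proof}
If both special fibers are K-semistable, apply Lemma \ref{lem:ineq} in both
directions and use \eqref{eq:add}.

Conversely, let $\CM(\X',\X)=0$. Choose $\varepsilon$ so that both fillings
lie in $\M_\chi(\varepsilon)$, and write $\X=\X_u$. The generic fiber is
K-semistable by Theorem \ref{thm:vol}\eqref{it:open}. All models of $u$
have degree at least $0$ by Lemma \ref{lem:ineq}. So $\X'$ is a model of
least degree, and Theorem \ref{thm:red} and Proposition \ref{prop:equiv}
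apply.
\end{proof}

\subsection{$\Theta$-reductivity and S-completeness}\label{sec:ext}

\begin{Thm}\label{thm:ext}
Let $\iota\in\{0,1\}$ and $\Sigma=\Sigma_\iota$. Every $\Gm$-equivariant
family $\cZ^\circ\to\Sigma\setminus0$ of K-semistable Fano cones extends to
such a family over $\Sigma$.
\end{Thm}

\begin{proof}
Over $\{s\ne0\}$ the family is $\X\times\Gm$, for a family $\X=\Spec\cR$
over $O$ with special fiber $X=\Spec R$. Let $v$ be the restriction to $\X$
of the order of vanishing along the prime divisor
$\{s=0\}\subset\cZ^\circ$. We may twist the $\Gm$-action by an integral
Reeb vector, and so assume that $v>0$ on $\cR_{>0}$. Put
$\fa_p=\{f\in\cR\mid v(f)\ge p\}$ and $\fb_p=\fa_pR$. Then
\[
\cB:=H^0(\cZ^\circ,\mathcal{O})=\bigoplus_{p\in\Z}\fa_ps^{-p}.
\]
Let $\Omega$ be a homogeneous generator of $\omega^{[r]}_{\X/O}$. There is
a unique $a$ such that $s^{-ra}\Omega$ generates
$\omega^{[r]}_{\cZ^\circ/\Sigma}$. We show that $\cZ=\Spec\cB$ is the
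required extension.

\smallskip
\emph{Step 1: $v$ is divisorial, $\fb_\bullet$ is a filtration, and}
\begin{equation}\label{eq:AS}
A_{\X,X}(v)=a=S(\fb_\bullet).
\end{equation}
If $\iota=1$, the restriction of $\cZ^\circ$ to $\{x=1\}$ is a second
filling $\X'$. The data $v$, $a$, $\fb_\bullet$ are those in the proof of
Lemma \ref{lem:ineq}, and $\CM(\X',\X)=0$ by Corollary \ref{cor:eq}.

If $\iota=0$, the restriction to $\{x\ne0\}$ is a special test
configuration of $X_K$. Applying (d) to its central fiber shows that $v$ is
divisorial with $A_{X_K}(v)=a$. As $v(t)=0$, each $\cR/\fa_p$ is flat over
$O$, so $\dim(\fb_p)_d$ is the rank of $(\fa_p)_d$. Hence $\fb_\bullet$ is
a filtration and this test configuration has $\DF=a-S(\fb_\bullet)$. That
number vanishes by Corollary \ref{cor:eq}.

\smallskip
\emph{Step 2: $\cB$ is finitely generated.} By Lemma \ref{lem:filt}(1) and
\eqref{eq:AS}, there is $p$ with $a-p\lct(\fb_p)<1$. The pair
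$(\X,X+\fa_p^{\lct(\fb_p)})$ is lc by inversion of adjunction, and $v$ has
log discrepancy less than $1$ for it. Lower both coefficients slightly and
replace the ideal by general members. Since $\X$ is klt, we get a klt pair
for which $v$ still has log discrepancy less than $1$. As $v$ is a positive
integer multiple of some $\ord_E$, Theorem
\ref{thm:mmp}\eqref{it:extract} applies.

\smallskip
\emph{Step 3: the fiber $W$ of $\cZ$ over $0$ is klt.} Each $\cB_d$ is the
push-forward of a vector bundle from $\Sigma\setminus0$. It is reflexive on
a regular surface, hence locally free. So the normal scheme $\cZ$ is flat
over $\Sigma$. In particular $W$ has codimension $2$, and $s^{-ra}\Omega$
generates $\omega^{[r]}_{\cZ/\Sigma}$.

By flatness, the divisor $\W=\{x=0\}\subset\cZ$ has no $s$-torsion. Its
ring is therefore the domain $\bigoplus\fb_ps^{-p}\subset R[s^{\pm1}]$. Let
$\W^\nu$ be its normalization and $\Delta\ge0$ the different, which is
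supported on $\{s=0\}$. By adjunction, $r(K_{\W^\nu}+\Delta+\dv(s))$ is
generated by $s^{-ra}\,\Omega|_X\otimes(ds/s)^{r}$.

Pass to $\overline\kappa$ and take a $(T\times\Gm)$-equivariant log
resolution of $(\W^\nu,\Delta+\dv(s))$. Over $\{s\ne0\}$ this pair is
$X\times\Gm$, which is klt. Consider a divisor of the resolution lying over
$\{s=0\}$, and scale its valuation $\tilde w$ so that $\tilde w(s)=1$. The
restriction $w$ of $\tilde w$ to $X$ satisfies $w(\fb_p)\ge p$. By (d) and
\eqref{eq:AS}, the log discrepancy of $\tilde w$ for our pair is
\[
A_X(w)-a=A_X(w)-S(\fb_\bullet).
\]
By Lemma \ref{lem:filt}(2), this is nonnegative, and it vanishes for at
most one divisor. Hence the pair is plt, $\dv(s)$ is a prime divisor, and
$\Delta=0$.

In particular $\W^\nu$ is klt. By Theorem \ref{thm:mmp}\eqref{it:ioa}
applied to $(\cZ,\W)$, the scheme $\W$ is normal. By the same theorem
applied to $(\W,W)$, the fiber $W$ is klt.

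\smallskip
\emph{Step 4: $W$ is K-semistable.} By Lemma \ref{lem:family},
$\cZ\to\Sigma$ is a family of Fano cones. So $\W$ is a special test
configuration of $X$, with $\DF(\W)=a-S(\fb_\bullet)=0$. Corollary
\ref{cor:eq} finishes the proof.
\end{proof}

\subsection{Properness}

We first need some filling. The next lemma is the cone version of the
existence statement in \cite[Theorem 1]{LX14}. We need no control of the CM
degree here, so one tie-breaking suffices.

\begin{lem}\label{lem:fill}
Every Fano cone $X_K=\Spec R_K$ has a filling after a finite extension of
$O$.
\end{lem}

\begin{proof}
Let $\cR^\flat$ be the $O$-algebra generated by finitely many homogeneous
generators of $R_K$ of positive degree. Let $Z\subset\Spec\cR^\flat$ be the
union of the special fiber and the singular locus. Take a $T$-equivariant
resolution $Y\to\Spec\cR^\flat$, composed of blow-ups over $Z$, such that
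the reduced preimage $\Gamma$ of $Z$ is a simple normal crossing divisor.

The divisor $D_0=\frac1r\dv(\Omega)+\Gamma\sim_\Q K_Y+\Gamma$ is supported
on $\Gamma$. Its horizontal coefficients are positive because $X_K$ is klt.
Choose a small general ample $\Q$-divisor $H$ supported on $\Gamma$. Then
$D_0+H$ also has positive horizontal coefficients, and exactly one vertical
component $E$ minimizes $\ord_E(D_0+H)/\ord_Et$. Subtract rational
multiples of $\dv(t)$ from $D_0$ and from $H$, so that $E$ appears in
neither. Now $D=D_0+H$ is effective with support $\Gamma-E$. Put
\[
\cR=\bigcup_jH^0(Y,\lfloor jD\rfloor)=\{f\in R_K\mid\ord_Ef\ge0\}.
\]
This is a normal graded ring with $\cR_0=O$ and $\cR[1/t]=R_K$. It is
finitely generated by Theorem \ref{thm:mmp}\eqref{it:fg}, because
$\Gamma+H$ is $\Q$-linearly equivalent to a klt boundary. The radical of
$t\cR$ is the prime ideal $\{\ord_E>0\}$. So $E$ is a divisor on
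$\X=\Spec\cR$, and $\dv(t)=mE$ there for some $m$.

We claim that $(\X,E)$ is plt. It is crepant birational to
$(Y,\Gamma-D_0)$. A divisor $E'$ over $\X$ has a center on $Y$, since
$\cR^\flat\subset\cR$. So
\[
A_{\X,E}(E')=A_{Y,\Gamma}(E')+\ord_{E'}D-\ord_{E'}H.
\]
For sufficiently divisible $j$, the space $H^0(Y,jH)$ generates
$\mathcal{O}_Y(jH)$ and lies in $\cR$. Hence $\ord_{E'}H\le0$. The first
two terms are nonnegative. They both vanish only if the center of $E'$ is a
stratum of $\Gamma$ not contained in $\Gamma-E$, that is, only if $E'=E$.
This proves the claim.

Finally, adjoin $t^{1/m}$ and normalize. The resulting cover of $\X$ is
\'etale in codimension one. So its special fiber is reduced and forms a plt
pair with it \cite[5.20]{KM}. This fiber is connected, as its degree $0$
part is $\kappa$. It is therefore a klt variety, and Lemma \ref{lem:family}
applies.
\end{proof}

\begin{Thm}\label{thm:proper}
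After an extension of $O$, every K-semistable Fano cone $X_K$ has a filling
with K-semistable special fiber.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:fill} we may assume that a filling exists. It lies in
some $\M_\chi(\varepsilon)$, and a frame gives $u\in U(O)$. By Proposition
\ref{prop:equiv}, the generic point of $u$ is $\theta$-semistable. Theorem
\ref{thm:red} gives a model with $\theta$-semistable special point. That
point is K-semistable, by Proposition \ref{prop:equiv} again.
\end{proof}

\subsection{Existence of the good moduli space}

\begin{Thm}\label{thm:main}
The stack $\M^{\rm ss}_V$ is of finite type over $k$ with affine diagonal.
It has a proper good moduli space $M_V$, whose $k$-points are the
isomorphism classes of K-polystable Fano cones of dimension $n$ and volume
density $V$.
\end{Thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:bdd} and Proposition
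\ref{prop:U}. Theorems \ref{thm:ext} and \ref{thm:ahlh} give a separated
good moduli space $M_V$ of finite type.

By Chow's lemma, its properness can be tested on local rings $O$ of smooth
curves, allowing extensions of $O$. A $K$-point of $M_V$ lifts to
$\M^{\rm ss}_V$ after a finite extension, and then Theorem \ref{thm:proper}
extends it. So $M_V$ is proper.

It remains to identify the closed points of $\M^{\rm ss}_V$. By Corollary
\ref{cor:eq}, the morphisms $[\A^1/\Gm]\to\M^{\rm ss}_V$ with $1\mapsto X$
are exactly the special test configurations of $X$ with $\DF=0$. If $X$ is
not a closed point, then one of them has central fiber not isomorphic to
$X$, by Theorem \ref{thm:ahlh}. So $X$ is not K-polystable. If $X$ is a
closed point, then each of them factors through $B\mathrm{Aut}(X)$. Such a
morphism comes from a cocharacter of $\mathrm{Aut}(X)$
\cite[Lemma 1.7]{Hei}, so the test configuration is a product.
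\end{proof}

Now let $k=\mathbb{C}$. The analytification of a proper algebraic space is
a compact Moishezon space \cite{Art}. Compact Sasaki--Einstein spaces are
by definition the links of Fano cones with a weak Ricci-flat K\"ahler cone
metric. Such a metric exists if and only if the cone is K-polystable, and
it is unique up to automorphisms (\cite{CS2}, \cite{Li21}; see also
\cite{DS}). This gives the second half of the Main Theorem.

\section{Discussions}\label{sec:disc}

\subsection{Comparison with the original proof}

We share with \cite{Od} the theory of local volumes, finite generation, the
parameter spaces, and Theorem \ref{thm:ahlh}. We use boundedness in the
form \cite[Theorem 1.4]{XZ2}, from which Xu and Zhuang deduce the
K-semistable case.

For properness, \cite{Od} also needs stable degeneration in families
\cite{Chen}, the higher $\Theta$-stratification built from it, the
reduction theorem of \cite{Od2}, and the discreteness of local volumes to
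stop the iteration. Here these are replaced by Theorem \ref{thm:red} and
Proposition \ref{prop:equiv}. Stable degeneration is applied to one cone at
a time. The irrationality of $\xi$ causes no trouble, since a real point of
a rational polyhedral cone is a positive combination of lattice points.

For $\Theta$-reductivity and S-completeness, \cite{Od} adapts the arguments
of \cite{LWX,ABHLX}. These use the ACC for log canonical thresholds and the
modification of test configurations by the minimal model program
\cite{LX14}. Here the central fiber is klt by Lemma \ref{lem:filt}(2), and
it is K-semistable by Theorem \ref{thm:red}.

\subsection{Comparison with relative stability thresholds}

The method of \cite{BLXZ} constructs a divisorial minimizer of a relative
threshold. It then proves, by uniform convergence estimates, that the
special fiber strictly improves. We never show that an invariant of the
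special fiber improves. It is enough that an unstable cone can be
destabilized without lowering its local volume.

In return, our argument gives less information about unstable objects. It
produces no stratification and no canonical modification of a given family.
We have also not treated the logarithmic variant in \cite{Od}, or
projectivity, for which see \cite{Aps}.

\end{document}
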